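\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Le}{Lemma}
\newtheorem{Df}{Definition}
\newtheorem{Ex}{Example}
\newcommand{\MM}{\mathbb M}
\newcommand{\JJ}{\mathcal J}
\newcommand{\VV}{\mathcal V}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pf}{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\LARGE\bf The structure of arbitrary Lie algebras with triality.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{ABSTRACT}

Let $L$ be a Lie algebra with triality, of any dimension, over any field of characteristic $\neq2,3$. We prove that the ideal $[L,S_3]$ is an extension of an algebra of type $D_4$ by a trivial algebra with triality. Grishkov obtained this for perfect finite dimensional algebras over an algebraically closed field of characteristic 0. The main step is to show that all identities of the simple seven-dimensional Malcev algebra follow from the Malcev identity and Filippov's identity of degree five.

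\section{Introduction.}

A Lie algebra $L$ with an action of $S_3$ by automorphisms is a {\it Lie algebra with triality} if the sign representation does not occur in it \cite{Mi,Gr}. Then $L=L_0\oplus L_2$, where $L_0=L^{S_3}$ and $L_2=M\otimes V$ for the two-dimensional irreducible module $V$. The space $M={\cal F}(L)$ is a Malcev algebra. We write $L'=[L,S_3]$ for the ideal generated by $L_2$.

There are two basic examples. One is $T(\mathfrak g)=\mathfrak g\oplus\mathfrak g\oplus\mathfrak g$, with $S_3$ permuting the summands; its invariant subalgebras are called {\it standard}. The other is the split simple algebra $D_4$ with its diagram automorphisms; its Malcev algebra is the algebra $\MM$ of traceless split octonions. We call $L$ {\it trivial} if it is a homomorphic image of a standard algebra. This holds exactly when $M$ is a Lie algebra (Lemma \ref{triv}), so it agrees with the notion in \cite{Gr}. We say that $L$ is {\it of type $D_4$} if it is a homomorphic image of an invariant subalgebra of $R\otimes D_4$ for a commutative associative algebra $R$. Homomorphisms are always equivariant.

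Grishkov \cite[Theorems 1 and 5]{Gr} proved that a perfect finite dimensional Lie algebra with triality over an algebraically closed field of characteristic 0 is an extension of an algebra of type $D_4$ by a trivial one. His argument recovers $L$ from $M$, so it concerns algebras with $L=L'$. We remove the assumptions on perfectness, dimension and ground field.

\begin{Th}\label{main}
Every Lie algebra with triality $L$ over a field of characteristic $\neq2,3$ has an invariant ideal $K\subseteq L'$ such that $K$ is trivial and $L'/K$ is of type $D_4$.
\end{Th}

The group $S_3$ acts identically on $L/L'$. Theorem \ref{exact} describes $K$ and says more in the perfect case. One cannot replace $L'$ by $L$, or ``trivial'' by ``standard'' (Examples 1 and 2).

The ideal $K$ comes from Filippov's polynomial \cite{Fi1,Fi2}, which up to a scalar is
\[
h(y,z,t,x)=\la yz,t,x\ra x+\la yx,z,x\ra t,\qquad
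\la w,x,y\ra=\tfrac13\big(wyx-wxy-2w(xy)\big).
\]
Let ${\cal H}$ be the variety of Malcev algebras with $h=0$, and let $H(M)$ be the ideal of $M$ generated by the values of $h$. The variety ${\cal H}$ contains $\MM$. Its Lie algebras form the variety generated by $sl_2$, by Filippov \cite{Fi2} in characteristic 0 and by Vasilovskii \cite{Va} over infinite fields of odd characteristic. Its algebras containing $sl_2$ were coordinatized by L\'opez Sol\'{\i}s \cite{LS}. As far as we know, it has been open whether $\MM$ generates ${\cal H}$.

\begin{Th}\label{basis}
Over a field of characteristic $\neq2,3$, every free algebra of ${\cal H}$ embeds in $R\otimes\MM$ for a polynomial algebra $R$. Thus, over an infinite field, the identities of $\MM$ follow from the Malcev identities and $h=0$.
\end{Th}

In the third section we show that all relations among the $G_2$-invariants of vectors are formal consequences of the vector product identity. In characteristic 0, generators for these relations were found by Schwarz \cite{Sc}. The use of diagrams goes back to Rost \cite{Ro} and Kuperberg \cite{Ku}.

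In the fourth section we let formal scalar products act on the Jacobians of any Malcev algebra. The idea of adjoining a trace form to a free algebra is due to Razmyslov \cite{Ra}. Related operators were used by Filippov and, for three generators, by Kornev \cite{Ko}. The fifth section proves Theorem \ref{basis}.

In the sixth section we prove that $J(H(M),M^2,M^2)=0$. This is close in subject to Filippov's work \cite{Fi2,Fi3}. Our function $g$ is modelled on his, and we claim no priority for its identities or for the consequence that $H(M)$ is a Lie algebra; everything used is proved here. The last section returns to triality.

Throughout, $k$ is a field of characteristic $\neq2,3$. Products are left-normed, $M^3=M^2M$, and $J(x,y,z)=xyz+yzx+zxy$. A Malcev algebra is an anticommutative algebra with $J(x,y,xz)=J(x,y,z)x$. We often use three remarks on multilinear functions.
\begin{itemize}
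\item[(S1)] A function symmetric in $x,y$ and skew in $y,z$ is zero.
\item[(S2)] If $f(x,y;w)$ is symmetric in $x,y$ and $f(w,x;x)=f(x,x;w)$, then $f$ is symmetric in all three variables.
\item[(S3)] If $f$ is skew in its first two arguments and $f(ab,cd,\dots)$ is alternating in $a,b,c,d$, then $f(ab,cd,\dots)=0$. Indeed, $(ac)(bd)$ is an even permutation.
\end{itemize}

\section{Vector product algebras.}

\begin{Df}
A {\bf vector product algebra} is an anticommutative algebra $W$ over a commutative associative unital $k$-algebra $C$, with a symmetric $C$-bilinear form $W\times W\to C$ such that
\[
(xy,x)=0,\qquad wxx=(w,x)x-(x,x)w.
\]
\end{Df}
The algebra $\MM$, with half the commutator as product and the norm as quadratic form, is an example. In any anticommutative algebra
\begin{equation}\label{pol}
\la x,w,x\ra=wxx,\qquad 3\la w,x,y\ra=(xwy+xyw)-(ywx+yxw).
\end{equation}
So the second axiom is equivalent to
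\begin{equation}\label{rel}
r(w,x,y):=\la w,x,y\ra-(w,x)y+(w,y)x=0.
\end{equation}
It follows at once that $h=0$ in $W$. Linearization also gives
\begin{equation}\label{anti}
xyz+x(yz)=2(x,z)y-(x,y)z-(y,z)x.
\end{equation}

From now on $(C,W)$ is the free vector product algebra on $x_1,x_2,\dots$, and $C(n)$, $W(n)$ are its components multilinear in $x_1,\dots,x_n$. Since $(xy,z)$ is alternating, a scalar product of two monomials is a tree with oriented trivalent vertices and labelled leaves. A single edge has no vertex. Thus $C(n)$ is the space of forests on $n$ leaves, modulo the relations obtained by inserting (\ref{rel}). The space $W(n)$ has the same description with one more leaf, the root. We have
\[
3(\la w,x,y\ra,t)=(wy,xt)-(wx,yt)-2(xy,tw).
\]
Hence $(r(w,x,y),t)$ is invariant under the permutations $(wx)(yt)$ and $(wy)(xt)$. The relations therefore do not depend on the position of the root, and $w\mapsto(w,x_{n+1})$ is an isomorphism $W(n)\to C(n+1)$.

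For $B=\{i_1<\dots<i_s\}$, $s\geq2$, put $c_B=(x_{i_1}\cdots x_{i_{s-1}},x_{i_s})$. For a set partition $\pi$ without singletons put $c_\pi=\prod_{B\in\pi}c_B$. The {\it arcs} of $\pi$ are the pairs $(i,j)$ of consecutive elements of a block. Let $\ell(\pi)=\sum(j-i)$ and $q(\pi)=\sum(j-i)^2$, summed over the arcs.

Fix a real number $t$. A {\it left word} is $x_{i_1}\cdots x_{i_s}$ with $i_1<\dots<i_s<t$; its weight is $t-i_1$. A {\it right word} is $x_{j_1}(x_{j_2}(\cdots x_{j_s}))$ with $t<j_1<\dots<j_s$; its weight is $j_s-t$. The weight of $c_\pi$ is $\ell(\pi)$, and weights of factors are added. For a left word $u$ and a right word $v$, each of $(u,v)$, $(ux_t,v)$, $(u,x_t)$, $(x_t,v)$ is some $c_B$, whose weight is the total weight of the words involved.

\begin{Le}\label{words}
Let $u,u'$ be left words with no common letter. Then $uu'$ is a linear combination of elements $c_\pi u''$, with $u''$ a left word, and $(u,u')$ is a linear combination of elements $c_\pi$. All of these have weight smaller than the total weight of $u$ and $u'$. The same holds for right words.
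\end{Le}
\Pf Use induction on the number of letters. Let $x=x_j$ be the letter of largest index; we may assume that it is in $u$. Compute weights with $t=j$ for the moment. It suffices to show that they do not increase, since raising $t$ raises the weights of both $u$ and $u'$, while each resulting term has at most one word. The case $u=x$ is clear. If $u=u_0x$, then
\[
(u,u')=-(u_0u',x),\qquad uu'=-u_0u'x+(u_0,x)u'+(u_0,u')x-2(u',x)u_0 .
\]
Apply the induction hypothesis to $u_0,u'$. Right words are treated by reversing the order. $\Box$

In particular, the $c_\pi$ span $C(n)$. Call $\pi$ {\it admissible} if it has no singletons and no three arcs $(i_s,j_s)$ with
\begin{equation}\label{cross}
i_1<i_2<i_3\leq j_1<j_2<j_3 .
\end{equation}

\begin{Prop}\label{span}
The elements $c_\pi$ with admissible $\pi$ span $C(n)$.
\end{Prop}
\Pf Arrange the five bracketings of $a,b,c,d$ in the usual pentagon. Identity (\ref{anti}) computes the sum of any two neighbours. The alternating sum of these five equalities, divided by 2, is
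\begin{align*}
abcd={}&(a,c)bd-(b,c)ad-(a,d)bc+(b,d)ac-(c,d)ab\\
&+(bc,d)a-(ac,d)b+(ab,d)c.
\end{align*}
Pairing with $e$, we obtain
\begin{equation}\label{five}
\begin{split}
&(b,d)(ac,e)-(a,d)(bc,e)+(a,e)(bc,d)-(b,e)(ac,d)\\
&\quad=(abc,de)-(a,c)(b,de)+(b,c)(a,de)+(c,d)(ab,e)-(c,e)(ab,d).
\end{split}
\end{equation}
Every term on the right contains $ab$ or $de$.

Suppose that $\pi$ has three arcs as in (\ref{cross}). We express $c_\pi$ through elements $c_{\pi'}$ with $\ell(\pi')<\ell(\pi)$, or with $\ell(\pi')=\ell(\pi)$ and $q(\pi')>q(\pi)$. This will prove the Proposition.

First let $i_3=j_1$, and take this number as $t$. The three arcs lie in two blocks, which contribute $(ax_t,e)(b,d)$ to $c_\pi$. Here $a,b$ are left words ending in $x_{i_1},x_{i_2}$, and $d,e$ are right words beginning with $x_{j_2},x_{j_3}$. Use (\ref{five}) with $c=x_t$. By Lemma \ref{words} its right side has smaller $\ell$. The four terms on the left have the same $\ell$. Their values of $q$ are a constant plus $2(t-i)(j-t)$, where $(i,j)$ is the arc passing over $t$. The minimum is attained only at $(i_2,j_2)$, that is, at $\pi$.

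Now let $i_3<j_1$, and take $t$ between them. The arcs lie in three blocks, which contribute $(a,d)(b,e)(c,f)$, with left words $a,b,c$ and right words $d,e,f$. Replace $c$ by $cf$ in (\ref{five}). Use $(p,cf)=(pc,f)$, $(cf,p)=(c,fp)$ and the consequence
\[
(p(cf),p')=2(p,f)(c,p')-(c,f)(p,p')-(p,c)(f,p')-(pc,fp')
\]
of (\ref{anti}). Then Lemma \ref{words} lowers $\ell$ in every term where two left words, or two right words, are multiplied or paired. The remaining terms add up to twice the determinant of the scalar products of $a,b,c$ with $d,e,f$. Its six terms have the same $\ell$. By the rearrangement inequality, $\pi$ alone has the least $q$ among them. $\Box$

Let $G=G_2$ and $t_n=\dim(\MM^{\otimes n})^G$. We use the following results over an algebraically closed field of characteristic $\neq2$.
\begin{itemize}
\item The polynomial $G$-invariants of several octonions are generated by traces of products (\cite{Sc} in characteristic 0, \cite{ZS} in general).
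\item Tensor products of exterior powers of $\MM$ have good filtrations \cite{ZS}. In particular $t_n$ does not depend on the characteristic.
\item The number of all partitions of $\{1,\dots,n\}$ avoiding (\ref{cross}) is $\sum_m\binom nm t_m$, and $t_4,t_5,t_6$ are $4,10,35$ \cite{BTWZ}.
\end{itemize}
Singletons play no part in (\ref{cross}), so there are exactly $t_n$ admissible partitions.

\begin{Th}\label{sft}
Let $R$ be the algebra of polynomial functions on copies of $\MM$ indexed by the generators. The homomorphism $(C,W)\to(R,R\otimes\MM)$ sending the generators to the generic elements is injective.
\end{Th}
\Pf We may extend $k$ to its algebraic closure, and it suffices to treat $C$. The map $C(n)\to(\MM^{\otimes n})^G$ is onto, and $\dim C(n)\leq t_n$ by Proposition \ref{span}. So it is bijective.

The axioms are equivalent to multilinear ones. Hence the component of $C$ of multidegree $\lambda$ is the space of coinvariants of the Young subgroup $S_\lambda$ in $C(n)$. Koszul duality gives a finite resolution
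\[
\dots\to\bigoplus_i\MM^{\otimes i}\otimes\Lambda^2\MM\otimes\MM^{\otimes(m-i-2)}\to\MM^{\otimes m}\to S^m\MM\to0
\]
by sums of tensor products of exterior powers. Take the tensor product of these resolutions over the parts of $\lambda$. Its terms have good filtrations, so it stays exact on passing to $G$-invariants. Therefore $R_\lambda^G$ is also the space of $S_\lambda$-coinvariants in $(\MM^{\otimes n})^G$. $\Box$

\section{The module of Jacobians.}

Let $M$ be a Malcev algebra. We recall from \cite{Sa} the identities
\begin{align}
2wJ(a,b,c)&=J(w,a,bc)+J(w,b,ca)+J(w,c,ab),\label{sa1}\\
J(ab,p,q)&=aJ(b,p,q)+J(a,p,q)b-2J(pq,a,b).\label{sa2}
\end{align}
The second says that $x\mapsto2x(pq)+J(x,p,q)$ is a derivation. The span $J(M)$ of the Jacobians and the Lie centre $N(M)=\{u\mid J(u,M,M)=0\}$ are ideals, and $N(M)J(M)=0$. The Malcev identity itself can be written as
\begin{equation}\label{der}
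wxxa=waxx+w(xa)x+wx(xa).
\end{equation}

Define operators $\xi\mapsto\xi w$ on $\Lambda^3M$ by
\begin{equation}\label{act}
(a\wedge b\wedge c)w=-\tfrac12\,w\wedge(a\wedge bc+b\wedge ca+c\wedge ab).
\end{equation}
Let $\JJ=\JJ(M)$ be the quotient of $\Lambda^3M$ by the least subspace that contains all $x\wedge y\wedge xy$ and is stable under these operators. Write $[a,b,c]$ for the class of $a\wedge b\wedge c$. By (\ref{sa1}), the rule $[a,b,c]\mapsto J(a,b,c)$ maps $\JJ$ onto $J(M)$. Linearizing $[x,y,xy]=0$ gives
\begin{equation}\label{22}
[x,y,uz]+[u,y,xz]+[x,z,uy]+[u,z,xy]=0.
\end{equation}

\begin{Df}
An alternating multilinear map $f$ from $M$ to $\JJ$ (or to $M$) is a {\bf Malcev map} if $f(x,yx,\dots)=-f(x,y,\dots)x$.
\end{Df}
The Jacobian is a Malcev map, and so is $[\cdot,\cdot,\cdot]$, by (\ref{act}) and (\ref{22}). Every Malcev map satisfies
\begin{equation}\label{lin}
f(x,yz,\dots)+f(z,yx,\dots)=-f(x,y,\dots)z-f(z,y,\dots)x .
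\end{equation}

\begin{Le}\label{two}
If $\xi=[x,y,w]$, then $2[x,xyy,w]=-\xi xy-\xi yx$ and $\xi xxy=\xi yxx$.
\end{Le}
\Pf By (\ref{lin}), $[x,xyy,w]+[y,xyx,w]=-\xi xy-\xi yx$. The two terms on the left are equal, because $[x,y,xy]w=0$. This is the first identity. Replacing $w$ by $wx$ in it gives $(\xi xy+\xi yx)x=\xi xxy+\xi xyx$, which is the second. $\Box$

Define $\nu_x(w,a,b)\in\JJ$ by
\begin{equation}\label{nu}
-3\nu_x(w,a,b)=[w,a,b]xx+[x,a,b]xw+[x,a,b]wx+2[wxx,a,b].
\end{equation}
Let $\nu_{x,y}$ be its symmetric bilinear polarization, so that $\nu_{x,x}=\nu_x$. In $\MM$, formula (\ref{nu}) computes $(x,x)J(w,a,b)$. For $\g=\nu_{x,y}$ put $\g^a=\nu_{xa,y}+\nu_{x,ya}$.

\begin{Prop}\label{op}
Each $\g=\nu_{x,y}$ is a Malcev map and induces a linear operator on $\JJ$. We have
\begin{gather}
[\la w,x,y\ra,c,d]=\nu_{w,x}[y,c,d]-\nu_{w,y}[x,c,d],\label{B}\\
(\g\xi)a=\g(\xi a)+\g^a\xi\qquad(\xi\in\JJ).\label{leib}
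\end{gather}
Moreover, $g_\g(a,b,c,d)=\g^a[b,c,d]$ is a Malcev map in its four arguments.
\end{Prop}
\Pf The right side of (\ref{nu}) is skew in $a,b$. It vanishes at $a=w$ by the first identity of Lemma \ref{two}. So $\nu_x$ is alternating. The expression $-3(\nu_x(w,a,ba)+\nu_x(w,a,b)a)$ is the partial linearization in $x$ of $[x,a,b]xxa-[x,a,b]axx$, which is zero by the same Lemma. So $\nu_x$ is a Malcev map. After polarization, the first three terms of (\ref{nu}) are symmetric in $x,y,w$. Hence (\ref{B}) follows from (\ref{pol}).

For given $w,x$, let $(\g_i,u_i)$ be the three pairs
\[
(1,wxx),\qquad(-\nu_{w,x},x),\qquad(\nu_x,w),
\]
where $1$ stands for $[\cdot,\cdot,\cdot]$ and $1^a=0$. By (\ref{B}),
\begin{equation}\label{r0}
\sum_i\g_i(u_i,c,d)=0.
\end{equation}
Apply to this identity the derivation $w\mapsto wa$, $x\mapsto xa$. By (\ref{der}),
\begin{equation}\label{r1}
\sum_i\g_i(u_ia,c,d)+\sum_i\g_i^a(u_i,c,d)=0.
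\end{equation}

For a trilinear Malcev map $f$ and $\xi=b\wedge c\wedge d$, put $\partial f(a,b,c,d)=f(\xi)a-f(\xi a)$. This vanishes at $a=b$, so it is alternating. It is zero for $f=1$. By (\ref{lin}),
\[
f(ua,c,d)=f(a,c,d)u-f(u,ac,d)-f(u,a,d)c .
\]
So $f(ua,c,d)-\partial f(u,a,c,d)$ depends linearly on the bilinear map $f(u,\cdot,\cdot)$ alone. By (\ref{r0}) we conclude that $\sum\g_i(u_ia,c,d)=\sum\partial\g_i(u_i,a,c,d)$.

Fix $a$ and put $E_\g(u,c,d)=\g^a(u,c,d)-\partial\g(a,u,c,d)$. Now (\ref{r1}) says that $E_{\nu_{w,x}}(x,c,d)=E_{\nu_x}(w,c,d)$. By (S2), $E_{\nu_{x,y}}(w,c,d)$ is symmetric in $y,w$. It is skew in $w,c$, so it is zero by (S1).

We have proved (\ref{leib}) for $\xi\in\Lambda^3M$. So the common kernel of the $\nu_{x,y}$ is stable under the operators (\ref{act}). It contains $x\wedge y\wedge xy$, since the $\nu_{x,y}$ are Malcev maps. Hence they act on $\JJ$. Finally, $g_\g=\partial\g$ is alternating, and it is a Malcev map because each $\g^a$ is. $\Box$

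\section{Identities of the simple Malcev algebra.}

In a vector product algebra we have
\begin{align*}
-3(x,x)ab&=abxx+xbxa+xbax+2axxb,\\
2(ab,c)d&=abcd+abdc+\la ab,c,d\ra+2(c,d)ab.
\end{align*}
Thus there are multilinear anticommutative polynomials $n(x,y;a,b)$ and $p(a,b,c;d)$ with the values $(x,y)ab$ and $(ab,c)d$.

Let $F$ be the free algebra of ${\cal H}$ on $x_1,x_2,\dots$. By Theorem \ref{sft}, $W$ is a Malcev algebra, so there is a homomorphism $\iota:F\to W$. Its image contains every forest with a vertex. By (\ref{rel}), all forests without vertices in $W(m)$ are congruent modulo this image. Hence the cokernel of $F(m)\to W(m)$ is zero for even $m$, and is a trivial $S_m$-module of dimension at most 1 for odd $m$.

\begin{Le}\label{low}
The map $F(m)\to W(m)$ is injective for $m\leq5$.
\end{Le}
\Pf The cases $m\leq3$ are clear. The images for $m=4,5$ have dimensions at least 10 and 34. We bound $F(m)$ from above, using $\JJ(F)$ and the Lie algebra $F/J(F)$.

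For $m=4$, the six elements $[ab,c,d]$ satisfy two independent relations (\ref{22}). So $\dim F(4)\leq4+6$.

For $m=5$, consider the ten elements $\nu_{x,y}[a,b,c]$ in distinct generators. Modulo them, $[abc,d,e]$ is alternating in $a,b,c$, by (\ref{r0}). This leaves ten more elements. Modulo all twenty, (\ref{22}) with $x=ab$ shows that $[ab,cd,e]$ is alternating in $c,d,e$. By symmetry it is alternating in all variables, so it vanishes by (S3). Thus $J(F)$ contributes at most 20.

In a Lie algebra, $h=0$ reads $(yz)(tx)x+(yx)(zx)t=0$. By \cite{Fi2,Va} this implies all multilinear identities of $sl_2$. The equivariant multilinear maps $sl_2^{\,5}\to sl_2$ form a space of dimension 15. One of them, $(x_1,x_2)(x_3,x_4)x_5$, is not a Lie polynomial, since it does not vanish on a Cartan subalgebra. So $F/J(F)$ contributes at most 14. $\Box$

We may now use in $F$ every multilinear identity of $W$ of degree at most 5.

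\begin{Le}\label{scal}
The rule $\mu_{x,y}(ab)=n(x,y;a,b)$ defines commuting linear operators on $F^2$. They are symmetric in $x,y$ and satisfy
\begin{equation}\label{mu}
\mu_{xy,x}=0,\qquad\mu_{\la w,x,y\ra,t}=\mu_{w,x}\mu_{y,t}-\mu_{w,y}\mu_{x,t}.
\end{equation}
If $\Phi(z)$ is a linear combination of products $zb_1\cdots b_s$ with $s\geq1$, then
\begin{equation}\label{R}
\Phi(\la w,x,y\ra)=\mu_{w,x}\Phi(y)-\mu_{w,y}\Phi(x).
\end{equation}
\end{Le}
\Pf Let $A$ be the free anticommutative algebra. Since $A^2\simeq\Lambda^2A$, the rule defines a map $\mu_{x,y}:A^2\to F$. By Lemma \ref{low},
\[
n(x,y;ab,c)=n(x,y;a,b)c,\qquad\la w,x,y\ra b=n(w,x;y,b)-n(w,y;x,b).
\]
So $\mu_{x,y}$ commutes with multiplications, and (\ref{R}) holds for it.

Let $\Phi(z_1,\dots,z_m)$ be the complete linearization of the Malcev identity or of $h$. Then the left side of (\ref{R}) vanishes, whichever argument is used. So $\mu_{w,x}\Phi(z_1,\dots,z_m)$ is unchanged when $x$ is exchanged with any $z_i$. In particular it is symmetric in the $z_i$. But symmetrizing $\Phi$ in four suitable variables gives zero in $A$; for $h$ this is because $h(y,y,t,y)=0$. Hence $24\mu_{w,x}\Phi=0$, and $\mu_{w,x}$ is defined on $F^2$.

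Let $\g=\mu_{t,t'}$. Applying (\ref{R}) to $\Phi(z)=zb$ and to $\Phi(z)=n(t,t';z,b)$, we see that $[\g,\mu_{w,x}](yb)$ is symmetric in $x,y$. It is zero by (S1). The first identity in (\ref{mu}) has degree 5. The second is (\ref{R}) for $\Phi(z)=n(z,t;a,b)$. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{basis}.}
We construct a left inverse $e$ of $F(m)\to W(m)$ in three steps.

{\it 1. Forests with a vertex.} A rooted forest has the form $T_1\cdots T_s\,u$, with trees $T_i=(a_i,b_i)$ and a monomial $u$. By (\ref{mu}), the operator $\mu_{T_i}=\mu_{a_i,b_i}$ depends only on the tree. Put
\[
e(T_1\cdots T_s\,u)=
\begin{cases}
\mu_{T_1}\cdots\mu_{T_s}u&\text{if $u$ is a product,}\\
\mu_{T_2}\cdots\mu_{T_s}p(a,b,c;u)&\text{if }T_1=(ab,c).
\end{cases}
\]
By Lemma \ref{low}, $p$ is alternating in its first three arguments, and
\[
p(ab,c,d;u)=p(a,b,cd;u),\qquad p(a,b,c;uv)=p(a,b,c;u)v=\mu_{ab,c}(uv).
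\]
The operators $p(a,b,c;\cdot)$ are polynomials in multiplication operators, so they also commute with one another. Hence $e$ does not depend on the tree or the vertex chosen. Clearly $\iota e(f)=f$ in $W$, and $e$ fixes the monomials of $F$.

{\it 2. Relations in which every term has a vertex.} We check that $e$ kills them.

Suppose that $r=r(w,x,y)$ is inserted in a non-root tree $(r,t)$. If another tree has a vertex, use (\ref{mu}). Otherwise one of $w,x,y,t$ is a product. By the symmetry of $(r,t)$ we may take $t=ab$. Then use (\ref{R}) with $\Phi(z)=p(a,b,z;u)$.

Suppose that the root tree is $\Phi(r)$. If $\Phi(z)\neq z$, use (\ref{R}). If $\Phi(z)=z$ and there is another tree $(ab,c)$, use (\ref{R}) for $p(a,b,c;z)$. In the remaining case one of $w,x,y$ is a product. Then $e(r)$ is a substitution instance of an identity of $W$ of degree 4, and Lemma \ref{low} applies.

{\it 3. Forests without vertices.} These are the perfect matchings of the $m+1$ leaves. Each remaining relation has the form $\sigma-\sigma'=f$. Here $\sigma,\sigma'$ are matchings that differ in two pairs, and $f$ is a combination of forests with vertices. Call this a {\it move} from $\sigma$ to $\sigma'$, of value $e(f)$. Any two matchings that differ in two pairs are joined by a move. To extend $e$ to $W(m)$, it suffices to show that every closed path of moves has total value zero. This is true in two cases.

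(a) The path changes only the pair containing the root and at most two other pairs. Its value is then obtained by applying operators $\mu$ to an identity of $W$ of degree at most 5.

(b) The path is the square formed by two moves $\sigma_1-\sigma_1'=f_1$ and $\sigma_2-\sigma_2'=f_2$ on disjoint sets of leaves. Omit the unchanged pairs from the notation. By Step 2 the value is
\[
e\big(f_1(\sigma_2-\sigma_2')\big)-e\big((\sigma_1-\sigma_1')f_2\big)=e(f_1f_2)-e(f_1f_2)=0.
\]

For a general path use induction on $m$. By (a), we may assume that each move involves the root pair. Let $\bar\sigma$ be obtained from $\sigma$ by exchanging $x_2$ with the partner of $x_1$. It contains the pair $\{x_1,x_2\}$ and is at most one move away from $\sigma$. For a move $\sigma\to\sigma'$, consider the two pairs it changes and the pairs containing $x_1$ and $x_2$. If these are four different pairs, use (b); otherwise use (a). In both cases the path $\bar\sigma\to\sigma\to\sigma'\to\bar\sigma'$ has the same value as a path through matchings containing $\{x_1,x_2\}$. So our closed path may be replaced by a closed path of this kind. Its value is $\mu_{x_1,x_2}$ applied to the value of a closed path on fewer leaves, and so is zero.

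Thus $F(m)\to W(m)$ is injective, and its cokernel is $0$ or $k$. The components of multidegree $\lambda$ are obtained by taking $S_\lambda$-coinvariants. This preserves injectivity, since $H_1(S_\lambda,k)=0$ in characteristic $\neq2$. So $F$ embeds in $W$, and Theorem \ref{sft} applies. The number of generators plays no role. $\Box$

\section{The ideal $H(M)$.}

We return to an arbitrary Malcev algebra $M$. Write $g_{x,y}$ and $g_x$ for $g_\g$ with $\g=\nu_{x,y}$ and $\g=\nu_x$, and write $g$ for any $g_{x,y}$.

\begin{Le}\label{g1}
We have $g_x(x,b,c,d)=g_x(ax,b,c,d)=0$. Moreover, $g(ab,a,c,d)=0$ if $d\in M^3$ or $c,d\in M^2$.
\end{Le}
\Pf Since $\nu_x^x=0$, we have $g_x(x,b,c,d)=0$. Hence (\ref{lin}) gives $g_x(ax,b,c,d)=-g_x(a,b,c,d)x$. On the other hand, let $\xi=[b,c,d]$. Then $\nu_x^a(\xi x)$ is a sum of values $g_x(a,x,\cdot,\cdot)=0$. So by (\ref{leib}),
\[
g_x(a,b,c,d)x=(\nu_x^a)^x\xi=2\nu_{x,xax}\xi=g_x(ax,b,c,d).
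\]
Therefore both sides are zero.

Linearizing $g_x(a,b,c,d)x=0$ and $g_a(a,b,c,d)=0$, we get
\[
g_x(a,b,c,d)a=-2g_{x,a}(a,b,c,d)x=g_a(x,b,c,d)x.
\]
Hence $g_x(a,b,c,d)aa=-g_x(a,ba,c,d)a=-g_a(x,ba,c,d)x=0$. Linearizing in $a$ in the direction $b$ gives $g(a,b,c,d)ab+g(a,b,c,d)ba=0$. Both summands equal $g(a,b,ca,db)$, so both are zero.

Fix $a$ and put $P(b,c,d)=g(a,b,c,d)a=-g(ab,a,c,d)$. We have just shown that $P(b,cb,d)=-g(a,b,c,d)ba=0$. So $P(bc,d,e)$ is alternating in all four variables. Then $P(bc,de,f)$ is alternating in all five, and it is zero by (S3). Also $P(bcd,e,f)=P(ef,bc,d)=0$. $\Box$

\begin{Le}\label{g2}
Let $u,v\in M^2$. Then $g_{x,y}(u,v,e,f)M=0$. The element $g_{x,y}(u,v,e,f)$ is itself zero if $u\in M^3$, or $e\in M^2$, or $x\in M^2$.
\end{Le}
\Pf By Lemma \ref{g1}, $g(ab,cd,a'b',f)$ is alternating in all its variables. So it is zero by (S3). This is the case $e\in M^2$.

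Take $z_1,\dots,z_5\in M$. For an even permutation $(i,j,l,m,s)$ of $(1,\dots,5)$ put
\[
\alpha_{ij}=\alpha_{ji}=g(z_iz_j,z_l,z_m,z_s),\qquad\beta_j=g(z_i,z_l,z_m,z_s)z_j .
\]
The function $\kappa=\alpha_{12}+\beta_1+\beta_2$ is skew in $z_1,z_2$ and in $z_3,z_4,z_5$. It vanishes at $z_1=z_3$, because $g$ is a Malcev map. So it is alternating, and
\begin{equation}\label{K}
\alpha_{ij}+\beta_i+\beta_j=\kappa\qquad\text{for all }i\neq j.
\end{equation}

For $\g=\nu_{x,y}$ put
\[
U(p,q)=(\g^p)^q-(\g^q)^p-\g^{pq}=\nu_{J(x,p,q),y}+\nu_{x,J(y,p,q)}.
\]
By (\ref{sa1}),
\begin{equation}\label{U}
U(pq,r)+U(qr,p)+U(rp,q)=-2\g^{J(p,q,r)}.
\end{equation}
By (\ref{leib}) and (\ref{act}), $(\g^{z_1})^{z_2}[z_3,z_4,z_5]=\beta_2-\frac12(\alpha_{34}+\alpha_{35}+\alpha_{45})$. Hence
\[
U(z_1,z_2)[z_3,z_4,z_5]=\beta_1+\beta_2-\alpha_{12}-\alpha_{34}-\alpha_{35}-\alpha_{45}=2\sum_i\beta_i-4\kappa .
\]

Now let $(z_1,\dots,z_5)=(u,r,v,e,f)$. By the case already proved, $\alpha_{24}=\alpha_{25}=\alpha_{45}=0$. So $\beta_2=\beta_4=\beta_5=\kappa/2$, and
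\[
U(u,r)[v,e,f]=2\beta_3-2\alpha_{12}=-2g(u,r,e,f)v-2g(ur,v,e,f).
\]
Put $u=pq$, sum cyclically over $p,q,r$ and compare with (\ref{U}). We obtain
\[
\big(g(pq,r,e,f)+g(qr,p,e,f)+g(rp,q,e,f)\big)v=0 .
\]
For an arbitrary quintuple this means $(\alpha_{ij}+\alpha_{jl}+\alpha_{il})v=0$. By (\ref{K}), $2(\beta_i+\beta_j+\beta_l)v=3\kappa v$ for every triple. Hence $2\beta_iv=\kappa v$ and $\alpha_{ij}v=0$. That is, $g(M^2,M,M,M)M^2=0$.

For the quintuple $(u,r,v,e,f)$ we now have $\beta_1=\beta_3=0$, so $\alpha_{12}=\beta_2=\alpha_{23}$. With $u=pq$ and $v=ab$ this reads
\[
g(pqr,ab,e,f)=g(pq,ab,e,f)r=g(r(ab),pq,e,f).
\]
This function equals $\kappa/2$, so it is alternating in $r,e,f$. By Lemma \ref{g1} it vanishes at $a=e$ and at $p=e$. So it is alternating in all variables, and it is zero by (S3). This proves the first assertion and the case $u\in M^3$.

Finally let $x\in M^2$. Linearizing the first two identities of Lemma \ref{g1}, we get
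\[
2g_{x,y}(u,v,y,f)=-g_y(u,v,x,f)=0,\qquad2g_{x,y}(ay,v,e,f)=-g_y(ax,v,e,f)=0.
\]
So $g_{x,y}(ab,cd,e,f)$ is alternating in $y,a,b,c,d,e,f$, and (S3) applies again. $\Box$

\begin{Th}\label{H}
Let $M$ be a Malcev algebra over $k$.

(i) $J(H(M),M^2,M^2)=0$. In particular $H(M)$ is a Lie algebra.

(ii) If $M^2=M$, then $H(M)\subseteq N(M)$ and $N(M/N(M))=0$.
\end{Th}
\Pf (i) We may assume that $M$ is free, so that $\JJ$ is graded by degree. Let $\VV$ be the span of $[M,M^2,M^2]$, and let $Z$ be the span of all $g(M^2,M^2,M,M)$. By Lemma \ref{g2}, $ZM=0$ and $Z$ lies in degree 8. By (\ref{22}), $[x,y,uz]\in\VV$ for $u,z\in M^2$. So $\VV M\subseteq\VV$, and by (\ref{nu}) the space $\VV$ is stable under the unital algebra $\Gamma$ generated by the $\nu_{x,y}$.

With $\g_i,u_i$ as in (\ref{r0}), put $\Theta_p=\sum_i\g_i\nu_{u_i,p}$. Let $\mathfrak e$ be the ideal of $\Gamma$ generated by all $\nu_{x,y}^a$, all $\Theta_p$ (for all $w,x,p$) and all $[\nu_{x,y},\nu_{p,q}]$. We claim that
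\begin{equation}\label{eV}
\mathfrak e\VV\subseteq Z.
\end{equation}
For $\nu_{x,y}^a$ this is the definition of $Z$. Congruences below are modulo $Z$.

Applying the derivation that gave (\ref{r1}) twice, we have
\[
\sum_i\g_i[u_ipq,c,d]=-\sum_i\big(\g_i^p[u_iq,c,d]+\g_i^q[u_ip,c,d]+(\g_i^p)^q[u_i,c,d]\big).
\]
Suppose that $d$ and at least one of $p,q,c$ lie in $M^2$. Then every term on the right is in $Z$. For the last term with $p\in M^2$, this follows from (\ref{leib}) and (\ref{act}); the other cases are immediate. By (\ref{r1}) we also have $\sum\g_i[u_i(pq),c,d]\equiv0$. Hence $\sum\g_i[\la u_i,p,q\ra,c,d]\equiv0$. By (\ref{B}) this means
\[
\Theta_p[q,c,d]\equiv\Theta_q[p,c,d].
\]
Our assumption is symmetric in $p,q,c$, so (S1) gives $\Theta_p\VV\subseteq Z$.

Next let $c,d\in M^2$ and $q=p$. Then
\[
0\equiv\sum\g_i[u_ipp,c,d]=\Theta_p[p,c,d]-\sum\g_i\nu_p[u_i,c,d].
\]
Together with (\ref{r0}), this gives $[\nu_{w,x},\nu_p][x,c,d]\equiv[\nu_x,\nu_p][w,c,d]$. By (S2), the function $[\nu_{x,y},\nu_{p,q}][w,c,d]$ is symmetric in $x,y,w$ modulo $Z$. Likewise it is symmetric in $p,q,w$, and so in all five variables. But it changes sign when the pairs $x,y$ and $p,q$ are exchanged. So it lies in $Z$.

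Thus each generator of $\mathfrak e$ maps $\VV$ to $Z$. Also $Z$ is $\Gamma$-stable, because $\nu_{p,q}\g^a\xi=\g^a\nu_{p,q}\xi+[\nu_{p,q},\g^a]\xi$ for $\xi\in\VV$. This proves (\ref{eV}).

The algebra $\bar\Gamma=\Gamma/\mathfrak e$ is commutative, and $\nu_{x,y}$ defines a symmetric form on $\bar\Gamma\otimes M$ with $\nu_{xa,x}=0$. Let ${\cal R}$ be the $\bar\Gamma$-span of the elements $\sum\g_i\otimes u_i$. It is an ideal by (\ref{der}), since $\g_i^a\in\mathfrak e$. It lies in the radical of the form, since $\Theta_p\in\mathfrak e$. So $(\bar\Gamma\otimes M)/{\cal R}$ is a vector product algebra, and it satisfies $h=0$. Hence $1\otimes u\in{\cal R}$ for $u\in H(M)$.

Let $c,d\in M^2$. The map $\Gamma\otimes M\to\JJ$, $\g\otimes w\mapsto\g[w,c,d]$, kills the $\Gamma$-multiples of $\sum\g_i\otimes u_i$. Therefore $[u,c,d]\in\mathfrak e\VV\subseteq Z$. All homogeneous components of $[u,c,d]$ have degree at least 9, so $[u,c,d]=0$.

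(ii) The inclusion follows from (i). Let $A$ be the preimage of $N(M/N(M))$, so that $J(A,M,M)\subseteq N(M)$. Take $u\in A$ and $j\in J(M)$. By (\ref{sa1}), $uj\in N(M)$. So (\ref{lin}) gives $J(uz,j,y)=-sz$, where $s=J(u,j,y)\in N(M)$. Since $u(pq)\equiv upq-uqp$ modulo $N(M)$, we obtain
\[
-s(pq)=spq-sqp=s(pq).
\]
As $M$ is perfect, it follows that
\begin{equation}\label{AJ}
J(A,J(M),M)M=0,\qquad J(AM,J(M),M)=0.
\end{equation}

Let $B\subseteq A$ be an ideal of $M$, let $u\in B$, and work modulo the span of $J(B,J(M),M)$. Applying the derivations $x\mapsto2x(pq)+J(x,p,q)$ to $J(u,x,y)$, we get
\[
J(u,x,y)z\equiv J(uz,x,y)+J(u,xz,y)+J(u,x,yz)
\]
for all $z\in M^2=M$. By (\ref{sa1}) and (\ref{sa2}) this becomes $uJ(x,y,z)\equiv J(u,z,xy)$. Summing cyclically gives $3uJ(x,y,z)\equiv2uJ(x,y,z)$. So both sides are zero, and $J(B,M,M)\equiv0$.

Taking $B=A$ and $B=AM$ and using (\ref{AJ}), we find $J(A,M,M)M=0$ and $J(AM,M,M)=0$. Now (\ref{sa2}) gives $uJ(x,y,z)=2J(u,z,xy)$ for $u\in A$. The cyclic sum gives $3uJ(x,y,z)=4uJ(x,y,z)$. Hence $J(u,M,M^2)=0$, and $A=N(M)$. $\Box$

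\section{Applications to Lie algebras with triality.}

Realize $V$ as the space of vectors in $k^3$ with zero sum. Write the coordinatewise product of $v,w\in V$ as $b(v,w)(1,1,1)+v*w$, with $v*w\in V$. We recall the description of $L=L_0\oplus(M\otimes V)$ given in \cite[Propositions 6, 7 and Lemma 2]{Gr}. The algebra $L_0$ acts on $M$ by derivations, and
\[
[x\otimes v,y\otimes w]=b(v,w)\,d(x,y)+xy\otimes(v*w).
\]
Here $d:\Lambda^2M\to L_0$ is $L_0$-equivariant and satisfies
\begin{equation}\label{d}
2d(x,y)z=xyz+zyx+xzy,\qquad d(xy,z)+d(yz,x)+d(zx,y)=0 .
\end{equation}
Thus $L'=d(M,M)\oplus L_2$. As in \cite{Gr}, we call $L$ {\it normal} if $L=L'$ and $L_0$ acts faithfully on $M$. By (\ref{d}), a normal algebra is determined by its Malcev algebra.

For an $L_0$-stable ideal $I$ of $M$ put
\[
L(I)=\{a\in d(M,M)\mid aM\subseteq I\}\oplus(I\otimes V).
\]
This is an invariant ideal of $L$ with Malcev algebra $I$. The quotient $L'/L(I)$ is normal, with Malcev algebra $M/I$.

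\begin{Le}\label{triv}
The algebra $L$ is trivial if and only if $M$ is a Lie algebra.
\end{Le}
\Pf Necessity is clear. Suppose that $M$ is a Lie algebra. Let $B$ be the free Lie algebra on the vector space $M$, with the induced action of $L_0$, and let $\pi:B\to M$ be the natural map. Since $H_2(B,k)=0$, the second identity (\ref{d}) shows that $\theta(yz)=d(\pi y,\pi z)$ defines an $L_0$-equivariant map $\theta:B^2\to L_0$. The first identity gives $\theta(y)\pi(z)=\pi(yz)$ for $y\in B^2$. These two properties imply that $\theta$ is a homomorphism.

Now $(L_0\ltimes B^2)\otimes(1,1,1)\oplus B\otimes V$ is an invariant subalgebra of $T(L_0\ltimes B)$. The maps ${\rm id}+\theta$ and $\pi\otimes{\rm id}$ give a homomorphism from it onto $L$. $\Box$

\begin{Th}\label{exact}
Let $L$ be a Lie algebra with triality over $k$, and let $M={\cal F}(L)$.

(i) A normal $L$ is of type $D_4$ if and only if $H(M)=0$.

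(ii) For every $L$, the ideal $K=L(H(M))$ is trivial and $L'/K$ is of type $D_4$. Every invariant ideal of $L'$ whose quotient is normal of type $D_4$ contains $K$.

(iii) If $L'$ is perfect, then $K\subseteq L(N(M))$. The ideal $L(N(M))$ is trivial, and $L'/L(N(M))$ is of type $D_4$ and has zero $T$-centre.
\end{Th}
Here the $T$-centre is the ideal $d(N(M),M)\oplus(N(M)\otimes V)$ of \cite{Gr}.

\medskip\Pf (i) If $L$ is of type $D_4$, then $M$ is an image of a subalgebra of $R\otimes\MM$, so $H(M)=0$. Conversely, let $H(M)=0$. By Theorem \ref{basis}, $M\simeq M_1/I$ for a subalgebra $M_1\subseteq R\otimes\MM$. Let $L_1$ be the subalgebra of $R\otimes D_4$ generated by $M_1\otimes V$. Then $L_1/L_1(I)$ and $L$ are normal and have the same Malcev algebra. So they are isomorphic.

(ii) The ideal $H(M)$ is stable under derivations. By Theorem \ref{H}(i) and Lemma \ref{triv}, $K$ is trivial. An invariant ideal of $L'$ with normal quotient has the form $L(I)$. So the other assertions follow from (i).

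(iii) By (\ref{d}), the component of $[L',L']$ in $L_2$ is $M^2\otimes V$. Hence $M$ is perfect. Apply Theorem \ref{H}(ii), Lemma \ref{triv} and (i). $\Box$

This proves Theorem \ref{main}. We finish with three examples showing that the statements are sharp. An algebra of type $D_4$ satisfies the Capelli identities of order 29, so it has no central simple subalgebra of finite dimension greater than 28.

\begin{Ex}\rm
Let $R=k(t_1,\dots,t_6)$ and $L={\rm Der}_kR\ltimes(R\otimes D_4)$, with $S_3$ acting identically on ${\rm Der}_kR$. Every nonzero ideal contains the simple algebra $L'=R\otimes D_4$, so no nonzero invariant ideal is trivial. Also $L$ contains $sl_6$, so it is not of type $D_4$. Hence $L'$ cannot be replaced by $L$ in Theorem \ref{main}.
\end{Ex}

\begin{Ex}\rm
Let $\mathfrak g$ be the semidirect product of $sp_8$ and the Heisenberg algebra of dimension 9 with centre $kz$. Put $L=T(\mathfrak g)/(z\otimes V)$. This algebra is perfect and finite dimensional, and $L=L'$. An ideal with quotient of type $D_4$ contains $T(sp_8)$, and so equals $L$. In a standard algebra, $xy=0$ implies $d(x,y)=0$. In $L$ there are $x,y\in M=\mathfrak g/kz$ with $xy=0$ and $d(x,y)=z\neq0$. So $L$ is not standard. The word ``standard'' in \cite[Theorem 1]{Gr} must therefore be read as ``trivial'', as in the exact formulation given there.
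\end{Ex}

\begin{Ex}\rm
This is a central extension of a Grassmann module; compare \cite{Sh}. Let $X$ be a space of dimension 9, and let $E=\Lambda(X)\oplus\Lambda(X)^*$ with its standard symplectic form $\omega$. Let $X$ act on $E$ by right multiplication and its transpose. Then $uxx=0$ and $\omega(ux,v)=\omega(u,vx)$ for $u,v\in E$ and $x\in X$. Make $M=X\oplus E\oplus kz$ an anticommutative algebra by this action and the rules $X^2=0$, $uv=\omega(u,v)z$, $zM=0$. Then
\[
J(u,x,y)=2uxy,\qquad J(u,v,x)=-2\omega(ux,v)z .
\]
For $a=x+u$, $b=y+v$, $c=t+w$, with $x,y,t\in X$ and $u,v,w\in E$, both $J(a,b,ac)$ and $J(a,b,c)a$ equal
\[
2uytx+2\omega(uyt+vtx+wxy,u)z.
\]
So $M$ is a Malcev algebra. For $y,y',t,x\in X$ we have $h(y,y',t,x+u)=\frac23uyy'xt$. Hence $H(M)\supseteq EXXXX$, and $J(H(M),H(M),M)\neq0$.

Thus neither factor $M^2$ in Theorem \ref{H}(i) can be replaced by $M$. Moreover $M/N(M)\notin{\cal H}$, so perfectness is needed in Theorem \ref{exact}(iii).
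\end{Ex}

\end{document}
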